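\documentclass[onecolumn,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\m}{\mathbf{m}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bdel}{\boldsymbol{\delta}}
\newcommand{\bDel}{\boldsymbol{\Delta}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact N\'eel boundary and a triple-$\bq$ vortex crystal\\
in the classical Haldane-Hubbard Mott insulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Mott insulator of the Haldane-Hubbard model is described by a honeycomb antiferromagnet
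with chiral three-spin exchange, for which numerical work has reported six classical phases.
We study this spin model using energy bounds that hold for arbitrary configurations. We obtain
the boundary of the N\'eel phase in closed form, and prove that it is exact at flux
$\phi=\pi/2$ for all $U\geq 10t_1$, and at every $0<\phi<\pi$ for sufficiently large $U$. We then
prove that the state just beyond this boundary is none of the six known orders. It has the local
structure of a triple-$\bq$ crystal of vortices and antivortices with a continuously varying
period, and we find its condensation energy exactly to leading order. At $\phi=\pi/3$, we also
prove that tetrahedral order is the unique ground state in an explicit window of hopping
amplitudes. We close with the effect of weak thermal and quantum fluctuations, and with
signatures of the new phase.
\end{abstract}
\maketitle

\section{Introduction}

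A Mott insulator formed from Chern bands inherits broken time-reversal symmetry, which enters its
spin Hamiltonian through the scalar chirality. The simplest example starts from the Haldane
model,\cite{Haldane} with first neighbor hopping $t_1$ and second neighbor hopping
$t_2e^{i\phi}$ on the honeycomb lattice, and adds a Hubbard repulsion $U$. The realization of
these bands in an optical lattice\cite{Jotzu} has made the resulting magnetism an experimental
question.

Hickey, Rath and Paramekanti\cite{HRP} studied the strong coupling spin model by simulated
annealing and variational states. At $U/t_1=10$ they found six classical phases: N\'eel,
Tetrahedral, Cantellated Tetrahedral, Spiral, Cone-I and Cone-II. Magnetic orders of the Hubbard
model were also mapped out in mean field theory,\cite{Zheng,Arun} and the magnons of its N\'eel
state were recently shown to have an $f$-wave splitting.\cite{Eto} For spin-$1/2$, exact
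diagonalization and density matrix renormalization group calculations found commensurate magnetic
orders, and a chiral spin liquid once third neighbor hopping is added.\cite{HCPP}

These phase diagrams rest on finite clusters or restricted families of states, and can miss
orders with a long period. Exact results are harder to obtain, because the Luttinger-Tisza
method\cite{LT} does not directly apply to three-spin terms. Minimizing on small
clusters\cite{LK} has established tetrahedral order in a ring exchange model\cite{Kubo} and the
ground states of certain chiral models,\cite{Lozano,Kranitz} and semidefinite programming
provides numerical bounds for classical magnets.\cite{Paul} For the present model, the exact
ground states that we know of are those at $\phi=0$, where the chiral terms vanish and N\'eel
order gives way to spirals at $t_2^2/t_1^2=1/6$.\cite{Rastelli,Mulder}

Here we obtain three exact results with the chiral terms present. (i) We locate the end of the
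N\'eel phase, and prove that no state of any periodicity preempts it. (ii) We show that the
adjacent phase is a triple-$\bq$ vortex crystal, which is absent from the earlier phase diagrams.
These two results hold at $\phi=\pi/2$ for all $U/t_1\geq 10$, which includes the interaction
strength used in Ref.~\onlinecite{HRP}, and at any $0<\phi<\pi$ if $U$ is large enough. (iii) At
$\phi=\pi/3$, we prove that the Tetrahedral state is the global ground state in a window of
$t_2/t_1$ which stays open for arbitrarily large $U$.

\section{Strong coupling spin model}

The spin Hamiltonian of Ref.~\onlinecite{HRP} is
\be
H_{\rm spin}=\frac{4t_1^2}{U}\sum_{\la ij\ra}\mathbf{S}_i\cdot\mathbf{S}_j
+\frac{4t_2^2}{U}\sum_{\la\la ij\ra\ra}\mathbf{S}_i\cdot\mathbf{S}_j
-\frac{24t_1^2t_2}{U^2}\sum_{{\rm small}-\triangle}\hat\chi_\triangle\sin\Phi_\triangle
-\frac{24t_2^3}{U^2}\sum_{{\rm big}-\triangle}\hat\chi_\triangle\sin\Phi_\triangle ,
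\label{H}
\ee
where $\hat\chi_\triangle$ is the triple product of three spins taken anticlockwise. A small
triangle consists of a site (its apex) and two of its neighbors, and has $\Phi_\triangle=-\phi$.
A big triangle consists of three mutual second neighbors. It has $\Phi_\triangle=3\phi$ if it
lies in a hexagon, and $-3\phi$ if it surrounds a site. We take classical spins
$\mathbf{S}_i=\n_i/2$, with $|\n_i|=1$, on a torus of $N$ sites whose two sides are large. The
neighbors of a site on sublattice A lie at $\bdel_1,\bdel_2,\bdel_3$, in anticlockwise order.

Let $\m_i=\n_i$ on A and $\m_i=-\n_i$ on B, so that $\m$ is uniform in the N\'eel state. The
energy measured from that state is
\be
E=\frac a2\sum_{\la ij\ra}|\m_i-\m_j|^2-\frac b2\sum_{\la\la ij\ra\ra}|\m_i-\m_j|^2
+kY-gY_{\rm hex}-gY_{\rm site},
\label{E}
\ee
\be
a=\frac{t_1^2}{U},\qquad b=\frac{t_2^2}{U},\qquad k=\frac{3t_1^2t_2}{U^2}\sin\phi,\qquad
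g=\frac{3t_2^3}{U^2}\sin3\phi .
\ee
Here $Y$, $Y_{\rm hex}$ and $Y_{\rm site}$ are signed sums of triple products of $\m$ over the
three kinds of triangle. The sign is $+$ when, respectively, the apex, the corners, or the
enclosed site lie on A, and it is $-$ otherwise. We will use
\be
D=k-2g,\qquad b+iD=Re^{i\theta},\qquad c=\cos\theta,\qquad s=\sin\theta,\qquad
a_c=4b+2R,\qquad \Lambda=1+\frac{8gD}{R^2},
\ee
with $R>0$. Throughout, $U\geq10t_1$ and $0<\phi<\pi$.

The equation $a=a_c$ has exactly one positive root $t_2=t_c$. To see this, set $\tau=t_2/t_1$
and $a=1$, so that $D=(3t_1/U)\tau\sin\phi\,(1-6\tau^2+8\tau^2\sin^2\phi)$. For
$0<\tau^2\leq1/6$ we have $D>0$ and $dD/d\tau\geq-1.8\tau^2$, and hence
$da_c/d\tau\geq8\tau-3.6\tau^2>0$. For $\tau^2\geq1/6$ we have $a_c>1$. Finally,
$D\leq0.3\tau(1+2\tau^2)$ gives $a_c<1$ at $\tau=0.382$. Using also $|\Lambda-1|\leq4|g|/b$, we
find at $t_2=t_c$
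\be
0.382<\tau<1/\sqrt6,\qquad 0<\tan\theta<1.015,\qquad c>0.7,\qquad |\Lambda-1|<1/2 .
\label{range}
\ee

\section{Competing magnetic orders}

We state the results here and derive them in Secs.~IV--VI. Results (i) and (ii) are proved when
\be
\phi=\pi/2\ \ {\rm and}\ \ U\geq10t_1,\qquad{\rm or}\qquad 0<\phi<\pi\ \ {\rm and}\ \ U\geq U_0(\phi),
\label{cond}
\ee
where $U_0(\phi)$ is a finite threshold that we do not evaluate.

\medskip\noindent(i) \underline{\it N\'eel}: For $0\leq t_2\leq t_c$ the N\'eel state is the only
ground state, up to rotations. For $t_2>t_c$ it is not a ground state. The boundary is the root
below $t_1/\sqrt6$ of
\be
(t_1^2-2t_c^2)(t_1^2-6t_c^2)=\frac{36\,t_c^2}{U^2}\left(t_1^2\sin\phi-2t_c^2\sin3\phi\right)^2 .
\label{boundary}
\ee

\medskip\noindent(ii) \underline{\it Vortex crystal}: Define three wavevectors along the
$\Gamma$-$K$ directions by $\bq_\alpha\cdot\bdel_\alpha=0$ and
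$\bq_\alpha\cdot\bdel_{\alpha\pm1}=\mp\theta$, and consider the states
\be
m^x+im^y=\psi(\br)=\sum_{\alpha=1}^3\psi_\alpha e^{i\bq_\alpha\cdot\br},\qquad
m^z=\sqrt{1-|\psi|^2}.
\label{trial}
\ee
Take $N\to\infty$ and then let $t_2$ decrease to $t_c$, so that $\eps=a_c-a\to0^+$. The minimum
of the energy over all configurations is
\be
\frac{E_{\rm min}}{N}=-\frac{3}{3-\Lambda}\,\frac{\eps^2}{4(R+b)}+o(\eps^2).
\label{Emin}
\ee
Moreover, consider any configuration whose energy per site is within $o(\eps^2)$ of this value,
and a window of any fixed size. For all but a vanishing fraction of positions of the window, the
configuration agrees there with Eq.~\eqref{trial}, up to a spin rotation and an error
$o(\sqrt\eps)$, with three equal weights
\be
|\psi_1|^2=|\psi_2|^2=|\psi_3|^2=I_*=\frac{\eps}{2Rs^2(3-\Lambda)} .
\label{Istar}
\ee

The field $\psi$ then vanishes where its three waves have relative phases $\pm2\pi/3$. These
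points form a honeycomb array of vortices and antivortices. Keeping only one wave in
Eq.~\eqref{trial} gives the noncoplanar Spiral of Ref.~\onlinecite{HRP}, whose energy lacks the
factor $3/(3-\Lambda)$. This factor always exceeds $6/5$, and it tends to $3/2$ at large $U$. At
$U=10t_1$ and $\phi=\pi/2$, the formulas give $t_c\simeq0.3821t_1$, $\theta\simeq45.4^\circ$ and
$\Lambda\simeq0.54$.

\medskip\noindent(iii) \underline{\it Tetrahedral}: Let $\phi=\pi/3$, so that $g=0$, and let
$\kappa=k/\sqrt3$. If
\be
\frac a2-3\kappa+\frac{4\kappa^2}{a+\kappa}\leq b\leq\frac a2+\kappa,\qquad\kappa\leq a<4b+3\kappa,
\label{Twindow}
\ee
then the Tetrahedral state is the only ground state, up to rotations, on a torus with even
sides. This window contains an open interval around $t_2/t_1=1/\sqrt2$ for every $U\geq10t_1$.
At $U=10t_1$ it contains $0.535\leq t_2/t_1\leq0.786$.

\section{Stability of the N\'eel state}

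The main step is to write the energy at $a=a_c$ as a sum of nonnegative local terms. Label the
sites of a hexagon $h$ anticlockwise by $i$ modulo $6$, with even $i$ on A, and define
\be
\sigma_i=(-1)^i,\quad \bd_i=\m_{i+1}-\m_i,\quad e_i=|\bd_i|^2,\quad e_h=\sum_ie_i,\quad
\chi_i=\m_{i-1}\cdot\m_i\times\m_{i+1},\quad \bO=\sum_i\sigma_i\m_i .
\ee
For any six vectors $\w_i$, let
\begin{align}
\bu_i[\w]&=\bd_{i-1}+\bd_{i+1}-c\,\bd_i-\sigma_is\,\w_i\times\bd_i,\label{u}\\
Y_h[\w]&=-\frac12\sum_i\sigma_i(\w_i\times\bd_i)\cdot(\m_{i+2}-\m_{i-1}),\\
f_h[\w]&=\frac14\sum_i|\bu_i[\w]|^2+\frac{s^2}{4}\sum_i\left(e_i-|\w_i\times\bd_i|^2\right)
-\frac12|\bO|^2 .
\label{f}
\end{align}
These obey the identity
\be
\frac{a_c}{4}e_h-\frac b2\sum_i|\m_{i+1}-\m_{i-1}|^2+D\,Y_h[\w]=R\,f_h[\w].
\label{hexid}
\ee
Indeed, the terms containing $\w$ agree because $D=Rs$. The other terms are diagonal in the
harmonics of $\m_j=\sum_l\mathbf{M}_le^{i\pi lj/3}$. With $\vartheta=\pi l/3$, a harmonic enters
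the left side with $R(\frac12-c\cos\vartheta)$ times its share of $e_h$. It enters the first two
terms of $Rf_h$ with $\frac R4[(2\cos\vartheta-c)^2+s^2]$ times that share. The two factors are
equal for $l=\pm1,\pm2$. For $l=3$ they differ by $3R/4$ and the share is $\frac23|\bO|^2$, which
accounts for the last term of $f_h$.

Three choices of $\w$ generate all the chiral terms:
\be
\w_i^{\rm mid}=\tfrac12(\m_i+\m_{i+1}),\qquad\w_i^{\rm opp}=\w^{\rm mid}_{i+3},\qquad
\w_i^{\rm out}=\tfrac12(\m'_i+\m'_{i+1}),
\ee
where $\m_i'$ is the neighbor of site $i$ outside the hexagon. They give
\be
\sum_hY_h[\w^{\rm mid}]=Y,\qquad\sum_hY_h[\w^{\rm opp}]=\tfrac12(3Y_{\rm hex}-Y),\qquad
\sum_hY_h[\w^{\rm out}]=\tfrac12(3Y_{\rm site}-Y).
\label{three}
\ee
The first relation follows from
$(\m_i\times\m_{i+1})\cdot(\m_{i+2}-\m_{i-1})=\chi_{i+1}-\chi_i$. For the second, write $[ijl]$
for a triple product and expand
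\[
2(\w_0^{\rm opp}\times\bd_0)\cdot(\m_2-\m_5)=\chi_2-\chi_5+[135]-[024]+([124]+[451])-([023]+[350]).
\]
The two groups in parentheses are unchanged by $i\to i+3$, so they cancel in the alternating
sum. For the third, take the bond from $A=0$ to $B=\bdel_1$, with adjacent sites $P=\bdel_2$,
$P'=\bdel_3$, $Q=\bdel_1-\bdel_2$ and $Q'=\bdel_1-\bdel_3$. Its two hexagons together contribute
$\frac12(\m_B-\m_A)\cdot(\m_P\times\m_{P'}+\m_Q\times\m_{Q'})$. On summing over bonds, each
triangle around a site occurs three times, and each small triangle occurs once with the opposite
sign.

Equations \eqref{hexid} and \eqref{three} yield, for every configuration,
\be
E=\sum_h\left(RF_h-\frac\eps4e_h\right),\qquad
F_h=(1-2\xi)f_h[\w^{\rm mid}]+\xi f_h[\w^{\rm opp}]+\xi f_h[\w^{\rm out}],\qquad\xi=-\frac{2g}{3D}.
\label{master}
\ee
Let $\rho_h^2=\sum_i|\bu_i[\w^{\rm mid}]|^2$. We claim that, under condition \eqref{cond} and for
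$t_2$ near $t_c$, there is a local density $\tilde F_h$ and a constant $c_0>0$ such that
\be
\sum_h\tilde F_h=\sum_hF_h,\qquad\tilde F_h\geq c_0\,(\rho_h^2+e_h^2).
\label{coercive}
\ee
For general $\phi$ and large $U$ this is proved in the Appendix. For $\phi=\pi/2$ we now show
that $\tilde F_h=F_h$ works.

The alternating sum of Eq.~\eqref{u} is
\be
\sum_i\sigma_i\bu_i[\w]=\lambda\bO-s\sum_i\w_i\times\bd_i,\qquad\lambda=4+2c>5.4 .
\label{alt}
\ee
Set $\V_l=-6\sqrt3\,i\,\mathbf{M}_l\times\mathbf{M}_{-l}$ for $l=1,2$. The sum
$\sum_i\w_i\times\bd_i$ equals $\V_1+\V_2$ for $\w^{\rm mid}$ and $\V_2-\V_1$ for
$\w^{\rm opp}$. Since $|\V_l|\leq6\sqrt3|\mathbf{M}_l|^2$,
\be
e_h\geq12|\mathbf{M}_1|^2+36|\mathbf{M}_2|^2\geq\tfrac{2}{\sqrt3}\left(|\V_1|+3|\V_2|\right).
\ee
Suppose $0\leq\xi\leq1/3$. All three choices have $|\w_i|\leq1$, so the second sum in
Eq.~\eqref{f} is nonnegative. We keep it only for $\w^{\rm mid}$, where it equals
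$\sum_ie_i^2/4\geq e_h^2/24$. We drop $|\bu_i[\w^{\rm out}]|^2$, and apply
$6\sum_i|\bu_i|^2\geq|\sum_i\sigma_i\bu_i|^2$ to the other two choices. This gives
\be
24F_h\geq(1-2\xi)\left[|\lambda\bO-s(\V_1+\V_2)|^2+\frac{s^2}{3}(|\V_1|+3|\V_2|)^2\right]
+\xi|\lambda\bO-s(\V_2-\V_1)|^2-12|\bO|^2 .
\label{form}
\ee
Let $\eta=1-\xi-12/\lambda^2$. If $\eta>0$, the minimum of the right side over $\bO$ is $s^2$
times
\[
\left[1-\xi-\frac{(1-3\xi)^2}{\eta}\right]|\V_1|^2
-\left[\frac{1-\xi}{\eta}-1\right]\left[2(1-3\xi)\V_1\cdot\V_2+(1-\xi)|\V_2|^2\right]
+\frac{1-2\xi}{3}(|\V_1|+3|\V_2|)^2 .
\]
This is positive definite provided that
\be
\eta\,(4-5\xi)>3(1-3\xi)^2,\qquad2\eta>1-\xi .
\label{criterion}
\ee
The first inequality makes the total coefficient of $|\V_1|^2$ positive. The second ensures that
the last square dominates the other terms containing $\V_2$.

At $\phi=\pi/2$ we have $\xi=\frac23\tau^2/(1+2\tau^2)$, so Eq.~\eqref{range} gives
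$0.075<\xi<1/12$ and $\eta>0.505$. Hence $\eta(4-5\xi)>1.807$ while $3(1-3\xi)^2<1.802$, and both
inequalities hold. Being positive definite, the right side of Eq.~\eqref{form} stays nonnegative
if the prefactor $1-2\xi$ is lowered slightly. We can therefore set aside a small multiple of
$\rho_h^2/4+s^2e_h^2/96$ before making the estimates, which proves Eq.~\eqref{coercive}. The
criterion \eqref{criterion} can equally be tested at other fluxes.

At $t_2=t_c$, Eq.~\eqref{coercive} shows that $E\geq0$, with equality only for uniform $\m$. Now
let $t_2=\nu t_c$ with $0\leq\nu<1$. The couplings are $\nu^3$ times their threshold values
$(a,b_c,k_c,g_c)$, plus a remainder
\[
a'=(1-\nu^3)a,\qquad b'=\nu^2(1-\nu)b_c,\qquad k'=\nu(1-\nu^2)k_c,\qquad g'=0 .
\]
We split the energy of the remainder among the sites. If $\bv_1,\bv_2,\bv_3$ are the differences
between the three neighbors and a central spin $\m$, that site carries
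\[
\frac{a'}4\sum_j|\bv_j|^2-\frac{b'}2\sum_j|\bv_j-\bv_{j+1}|^2\pm k'\,\m\cdot\sum_j\bv_j\times\bv_{j+1}
\geq\frac{a'-6b'-2\sqrt3k'}{4}\sum_j|\bv_j|^2 .
\]
Here we used $\sum_j|\bv_j-\bv_{j+1}|^2\leq3\sum_j|\bv_j|^2$, and the fact that the area of a
triangle is at most $1/(4\sqrt3)$ times the sum of its squared sides. Since $6b_c<a$ and
$k_c<0.13a$, the numerator is at least $(1-\nu^2)(a-2\sqrt3k_c)>0$. The N\'eel state is thus the
unique ground state for all $t_2\leq t_c$. Its instability for $t_2>t_c$ is shown next.

\section{Vortex crystal}

We first compute the energy of the states \eqref{trial}, and then show that no other state does
better at order $\eps^2$.

\medskip\noindent\underline{\it Soft modes}: To linear order about $\m=\hat z$, the transverse
part of $\bu_i[\w]$ is, for all three choices of $\w$,
\be
\mathcal{L}_i\psi=d_{i-1}+d_{i+1}-e^{i\sigma_i\theta}d_i,\qquad d_i=\psi(\br_{i+1})-\psi(\br_i).
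\label{L}
\ee
For a plane wave, put $z_j=e^{i\bq\cdot\bdel_j}$, so that $z_1z_2z_3=1$. On the bond from $0$ to
$\bdel_1$ we get $\mathcal{L}\psi=(z_1-1)[z_2(1+z_1)-1-e^{i\theta}]$, which vanishes for
$\bq=0,\bq_1,\bq_2,\bq_3$. Threefold rotation and inversion give the same result on every bond of
every hexagon.

There are no other solutions of $\mathcal{L}\psi=0$. Three consecutive values determine $\psi$
around a hexagon, so the values at one site and its three neighbors determine it everywhere. Our
four waves are independent on those four sites, because the matrix
$e^{i\bq_\alpha\cdot\bdel_j}-1$ has a determinant of modulus
$16\sin^3(\theta/2)\sin(3\theta/2)\neq0$.

Let $I_\alpha=|\psi_\alpha|^2$ and $I=\sum_\alpha I_\alpha$. By Eqs.~\eqref{master} and
\eqref{alt}, the quadratic part of $F_h$ vanishes in the state \eqref{trial}, which leaves an
energy $-(1-c)\eps I$ per site. This is negative for any $t_2>t_c$ with $D\neq0$. If $D=0$, then
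$\eps>0$ means $b>a/6$, and a long wavelength coplanar spiral lowers the energy.\cite{Rastelli}
This completes the proof of (i).

\medskip\noindent\underline{\it Quartic energy}: The quartic terms arise from
$m^z\simeq1-|\psi|^2/2$. They can oscillate with wavevectors $\bq_\alpha-\bq_\beta$,
$2(\bq_\alpha-\bq_\beta)$ or $\pm3\bq_\alpha$, where $\alpha\neq\beta$. Each of these has a phase
$3\theta$ or $6\theta$ along some primitive vector. Since $0<\theta<\pi/3$, there are no umklapp
terms.

In the exchange energy, $m^z$ has the amplitude $-\psi_\beta\bar\psi_\alpha/2$ at
$\bq_\beta-\bq_\alpha$. Each pair $\alpha<\beta$ therefore contributes, per site,
\be
\tfrac12\left[a_c(1-c)(2+c)-2b(1-\cos3\theta)\right]I_\alpha I_\beta=Rs^2(1-c)(4c+2)\,I_\alpha I_\beta .
\label{q1}
\ee

A triple product equals $\det[m^z,\bar\psi,\psi]/2i$, with one row for each corner of the
triangle. We insert the waves $e^{i(\bq_\beta-\bq_\alpha)\cdot\br}$, $e^{-i\bq_\beta\cdot\br}$
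and $e^{i\bq_\alpha\cdot\br}$ in the three columns. Triangles of opposite sign are related by
inversion and have conjugate determinants. The coefficient per unit cell is thus the imaginary
part of the determinant, summed over the triangles of sign $+$. The two kinds of big triangle
have the same shape and contribute equally.

For $\alpha=\beta$, this coefficient is $-4s(1-c)$ for each of $Y$, $Y_{\rm hex}$ and
$Y_{\rm site}$. For $(\alpha,\beta)=(1,2)$, let $x=e^{-i\theta}$. The rows at
$0,\bdel_1,\bdel_2,\bdel_3$ are $(1,1,1)$, $(\bar x,x,1)$, $(\bar x,1,x)$ and
$(x^2,\bar x,\bar x)$, and the coefficients are
\begin{align*}
Y:&\qquad{\rm Im}\,(2x^3-x^2-5+4\bar x)=2s(1-c)(4c+3),\\
Y_{\rm hex},\,Y_{\rm site}:&\qquad{\rm Im}\,(x^4-x^2+2\bar x^2-2\bar x)=2s(1-c)(4c+3-4s^2).
\end{align*}
The other pairs follow by rotation and conjugation. The chiral terms therefore give, per site,
\be
Ds(1-c)I^2-s(1-c)\left[D(4c+3)+8gs^2\right]\sum_{\alpha<\beta}I_\alpha I_\beta .
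\label{q2}
\ee
Adding Eqs.~\eqref{q1} and \eqref{q2} to the quadratic term, we obtain
$E/N=W+O(I^3+\eps I^2)$ with
\be
W=(1-c)\left\{-\eps I+Rs^2\left[I^2-\Lambda\,(I_1I_2+I_2I_3+I_3I_1)\right]\right\}.
\label{W}
\ee
A mismatch with the periodic boundary conditions costs no energy per site as $N\to\infty$.

The interference of two waves thus costs exchange energy but gains more chiral energy. For
$1/2<\Lambda<3/2$, $W$ is strictly convex in the $I_\alpha$. Its minimum lies at $I_\alpha=I_*$
and has the value in Eq.~\eqref{Emin}, while a single wave reaches only $-\eps^2/[4(R+b)]$. This
comparison holds for all $U\geq10t_1$ and $0<\phi<\pi$. Condition \eqref{cond} is needed only to
exclude all other states.

\medskip\noindent\underline{\it Lower bound}: Write $E=\sum_hG_h$ with
$G_h=R\tilde F_h-\eps e_h/4$. By Eq.~\eqref{coercive},
\be
G_h\geq\tfrac12Rc_0(\rho_h^2+e_h^2)-C\eps^2 .
\label{G}
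\ee
Then $E/N$ is the average of $(2\ell^2)^{-1}\sum_{h\in\Pi}G_h$ over all positions of a patch
$\Pi$ of $\ell\times\ell$ hexagons. Below, constants denoted $C$ are independent of $\ell$, while
those in $O_\ell$ may depend on it. All are uniform for $t_2$ near $t_c$.

Consider a patch with $\sum_{h\in\Pi}G_h\leq0$. By Eq.~\eqref{G}, the mean of $\rho_h^2+e_h^2$ on
$\Pi$ is at most $C\eps^2$. Rotate one of its spins to $\hat z$. Then
$\psi=m^x+im^y=O_\ell(\eps^{1/2})$ on $\Pi$, and the transverse part of $\bu_i[\w]$ is
$\mathcal{L}_i\psi+O_\ell(\eps^{3/2})$. It follows that $\mathcal{L}_i\psi=O_\ell(\eps)$. We
match $\psi$ to the four soft modes at one site and its neighbors, and propagate through $\Pi$
with Eq.~\eqref{L}. This gives
\be
\psi=\psi_0+\sum_\alpha\psi_\alpha e^{i\bq_\alpha\cdot\br}+O_\ell(\eps).
\label{local}
\ee
A further rotation by an angle $O_\ell(\eps^{1/2})$ removes $\psi_0$. Some interior A site has
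$e_i\leq C\eps$ on its three bonds, and the differences on these bonds determine the
$\psi_\alpha$. Hence $I\leq C\eps$ once $\eps$ is small.

Let $\m^*$ be the state \eqref{trial} with these amplitudes. We compare $\tilde F_h$ in $\m$ and
$\m^*$, using $e_i-|\w_i\times\bd_i|^2=e_i(1-|\w_i|^2)+(\w_i\cdot\bd_i)^2$. The quantities
$e_i$, $1-|\w_i|^2$, $\w_i\cdot\bd_i$, $u_i^z[\w]$ and $O^z$ all start at second order in $\psi$.
They are $O_\ell(\eps)$, and by Eq.~\eqref{local} they differ by $O_\ell(\eps^{3/2})$ between the
two states. Their contributions to $\tilde F_h$ thus differ by $O_\ell(\eps^{5/2})$.

It remains to treat the transverse parts of $\bu_i$ and $\bO$. In $\m^*$ they contribute
$O(\eps^3)$. In $\m$, by Eq.~\eqref{alt}, they contribute at least
\[
\left(\frac14-\frac1{16}-\frac{3}{\lambda^2}\right)\sum_i|\mathcal{L}_i\psi|^2-O_\ell(\eps^{5/2}).
\]
The term $1/16$ allows for the form of $\tilde F_h$ used in the Appendix, and the coefficient is
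positive. We conclude that $G_h(\m)\geq G_h(\m^*)-O_\ell(\eps^{5/2})$, except on at most $C\ell$
hexagons near the edge of $\Pi$, where we use $G_h\geq-C\eps^2$.

Up to $O(\eps^3)$, $G_h(\m^*)$ equals $2W$ plus terms of size at most $C\eps^2$ which oscillate
with the wavevectors listed above. Their average over $\Pi$ is at most $C\eps^2/\ell$ in modulus.
Every patch therefore either has positive energy, or satisfies Eq.~\eqref{local} with
\be
\frac1{2\ell^2}\sum_{h\in\Pi}G_h\geq W(I_1,I_2,I_3)-\frac{C\eps^2}{\ell}-O_\ell(\eps^{5/2}).
\label{patch}
\ee
Taking $\eps\to0$ and then $\ell\to\infty$ proves Eq.~\eqref{Emin}.

A patch of positive energy lies above $\min W$ by a fixed multiple of $\eps^2$. By strict
convexity, $W$ does too if some $I_\alpha$ differs from $I_*$ by a fixed fraction. In a
configuration within $o(\eps^2)$ of the minimum, Eq.~\eqref{patch} limits both kinds of patch to
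a fraction $O(1/\ell)+o(1)$ of the positions. Since $\ell$ can be taken arbitrarily large
compared with a given window, this completes the proof of (ii).

\section{Tetrahedral order}

At $g=0$, we complete a square on each bond and apply the Luttinger-Tisza method to what is left.
With the sites $A,B,P,P',Q,Q'$ of Sec.~IV, let $\bJ=\m_A\times\m_B$, $y=\m_A\cdot\m_B$ and
$\bL=\m_P-\m_{P'}+\m_Q-\m_{Q'}$. The first relation in Eq.~\eqref{three} reads
$Y=\frac12\sum\bJ\cdot\bL$, summed over bonds. Using $|\bJ|^2=1-y^2$, we find up to a constant
\begin{align}
E&=\frac\kappa8\sum_{\rm bonds}\left[|\bL+2\sqrt3\,\bJ|^2+12\left(y-\tfrac13\right)^2\right]+E_2,\label{Tsq}\\
E_2&=-(a-\kappa)\sum_{\rm bonds}y+b\sum_{\la\la ij\ra\ra}\m_i\cdot\m_j-\frac\kappa8\sum_{\rm bonds}|\bL|^2 .
\end{align}
The Tetrahedral state with negative chirality on small triangles has $y=1/3$, $|\bL|^2=32/3$ and
$\bJ\cdot\bL=-16/(3\sqrt3)$, so both squares vanish. We show that it also minimizes $E_2$.

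Let $\gamma=z_1+z_2+z_3$ and $X=|\gamma|^2$, and let $m_A,m_B$ be the Fourier amplitudes of a
spin component on the two sublattices. On a $\bdel_1$ bond, $L=(z_2-z_3)(m_B-z_1^2m_A)$. The
cyclic sums that we need are
\[
\sum|z_2-z_3|^2=9-X,\qquad\sum|z_2-z_3|^2z_1^2=4\gamma^2-(3+X)\bar\gamma .
\]
Up to a multiple of the identity, $8E_2/\kappa$ is then the form
$vX(|m_A|^2+|m_B|^2)-2\,{\rm Re}(\Omega\,\bar m_Bm_A)$, where
\be
v=\frac{4b}{\kappa}+1,\qquad p=\frac{4a}{\kappa}-1\geq3,\qquad\Omega=(p+X)\bar\gamma-4\gamma^2 .
\ee
Its lower eigenvalue is $vX-|\Omega|$. The $M$ points are the solutions of $\gamma^3=-1$, and
there $|\Omega|=p+5$. We must check that $|\Omega|<p+5+v(X-1)$ everywhere else.

For $X\leq1$ we use $|\Omega|\leq|\gamma|(p+X)+4X$. At $X=1$ this is strict away from $M$. For
$X<1$, it suffices that $v<4+|\gamma|+(p+1)/(1+|\gamma|)$. The right side decreases strictly up
to $|\gamma|=1$, so this follows from $b\leq a/2+\kappa$.

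For $1<X\leq9$ we use the discriminant identity
$\prod_{j<l}|z_j-z_l|^2=27-18X-X^2+8\,{\rm Re}\,\gamma^3\geq0$. It gives
\[
|\Omega|^2=X(p+X)^2+16X^2-8(p+X)\,{\rm Re}\,\gamma^3\leq(p-2)X^2+(p^2-18p+27)X+27p .
\]
Subtracting the last expression from $[p+5+v(X-1)]^2$ leaves $X-1$ times a linear function of
$X$. That function is nonnegative at $X=1$ if $2v(p+5)\geq p^2-16p+23$, which is the lower bound
on $b$ in Eq.~\eqref{Twindow}. It is positive at $X=9$ if $p+5+8v>3(p-3)$, which is
$a<4b+3\kappa$.

Hence $E_2$ is minimized precisely by the configurations built from the lower eigenvectors at
$M$. These have an eight-site cell in which each spin $\n$ and its three neighbors sum to zero.
The Tetrahedral state is one of them, so it is a ground state. Any other ground state must also
be of this form and make both squares in Eq.~\eqref{Tsq} vanish. Then $y=1/3$ forces the four
spins to form a regular tetrahedron, and $\bL=-2\sqrt3\,\bJ$ fixes its handedness. This proves
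(iii).

\section{Thermal and quantum fluctuations}

The patch argument of Sec.~V uses only the energy. It therefore applies to any probability
distribution of configurations whose mean energy per site is within $o(\eps^2)$ of the minimum.

In the classical Gibbs state, the mean energy per site exceeds the minimum by $O(T\ln(1/T))$,
uniformly in $N$. The local structure in (ii) thus persists for $T\ln(1/T)\ll\eps^2$, in units
where $R=1$, even though spin rotation symmetry is unbroken at $T>0$.

For quantum spins, replace $\n_i$ by $\mathbf{S}_i/S$, and measure the ground state in the basis
of spin coherent states. The resulting distribution of unit vectors has the same correlations on
distinct sites as $\mathbf{S}_i/(S+1)$, and the quantum ground state energy is at most the
classical minimum.\cite{Lieb} The mean classical energy of this distribution is then within
$O(1/S)$ per site of the minimum. The quantum ground state therefore has the same local structure
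when $1/S\ll\eps^2$.

\section{Discussion}

We have found the exact boundary of N\'eel order in the classical spin model of the
Haldane-Hubbard Mott insulator, and shown that its phase diagram contains a seventh phase. The
new state is easy to tell apart from the others. On the bonds along $\bdel_1$, to leading order,
\be
|\m_i-\m_j|^2=4(1-c)I_*\left\{1-\cos[(\bq_2-\bq_3)\cdot\br+{\rm const}]\right\},
\ee
and similarly for the other two directions. All three families of bonds are modulated with full
contrast and have the same mean energy. In the Spiral, by comparison, parallel bonds are
equivalent and one direction is singled out. The Tetrahedral, Cantellated Tetrahedral and Cone
states are built on the wavevectors $M$, $K/2$ and $K$, whereas $\bq_\alpha$ lies strictly
between $\Gamma$ and $K/2$ and varies continuously with $U$ and $\phi$. In spin-sensitive Bragg
scattering,\cite{Hart} the signature would be six satellites at $\pm\bq_\alpha$ around each
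N\'eel peak.

The idea of forming a vortex crystal by condensing several soft modes, and of selecting it
through a quartic energy like Eq.~\eqref{W}, is familiar from frustrated magnets in an applied
field.\cite{Kamiya,Wang} A uniform scalar chirality on the triangular lattice is known to produce
skyrmion crystals.\cite{Bocquet,Rajesh} In the present model the crystal appears with no field or
spin anisotropy, and we have shown it to be optimal among all configurations at leading order.

Several questions remain open. Our bounds fix the structure on every finite length scale as
$\eps\to0$, but they do not establish positional long range order at fixed $\eps$, nor the width
of the phase. We have not treated the Cone phases. Our results concern Eq.~\eqref{H} as it
stands, and the terms of order $t^4/U^3$ that it omits would shift $t_c$ at the same order in
$t_1/U$ as the chiral terms do. Finally, we make no claim about $S=1/2$. Testing for the vortex
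crystal in that case calls for clusters large enough to accommodate all three $\bq_\alpha$.

\appendix
\section{Local energy bound at arbitrary flux}

We prove Eq.~\eqref{coercive} for fixed $0<\phi<\pi$ and large $U$. For $t_2$ near $t_c$ we have
$|\xi|\leq1/(4\sin^2\phi)$, while $s\to0$ as $U\to\infty$.

Let $\mu_h$ be the largest value of $|\m_i-\m_j|^2$ on the twelve bonds that touch $h$. For all
three choices of $\w$, we have $\bu_i[\w]=\bu_i[\w^{\rm mid}]+O(s\mu_h)$ and
$e_i-|\w_i\times\bd_i|^2=O(\mu_h^2)$. Equation \eqref{alt} gives
$5|\bO|\leq\sqrt6\rho_h+O(s\mu_h)$. Since $\frac14-\frac3{25}>\frac18$,
\be
F_h\geq\tfrac18\rho_h^2-C_\phi s^2\mu_h^2 ,
\label{crude}
\ee
where $C_\phi$ depends only on $\phi$. We will cover the negative term using nearby hexagons.

Let $\mathcal{P}$ be a rhombus of $n\times n$ unit cells centered on $h$, and let
$\la\rho^2\ra_h$ be the mean of $\rho^2$ over the hexagons that touch $\mathcal{P}$. We claim
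that for every $\mathcal{K}>0$ there are $n$ and $s_0>0$ such that, in every configuration,
\be
\la\rho^2\ra_h\geq\mathcal{K}s^2\mu_h^2\qquad{\rm for}\quad0<s<s_0 .
\label{claim}
\ee
Given this, choose $\mathcal{K}=16(C_\phi+1)$ and
\be
\tilde F_h=F_h+\tfrac1{16}\left(\la\rho^2\ra_h-\rho_h^2\right).
\ee
Then $\tilde F_h\geq\rho_h^2/16+s^2\mu_h^2$, which implies Eq.~\eqref{coercive}. The requirement
$s<s_0$ defines $U_0(\phi)$.

To prove the claim, we need three relations that hold in any hexagon. Let
$x_i=\bd_{i-1}\cdot\bd_i$ and $\zeta=\rho_h\sqrt{e_h}+s^2e_h$, and note that
$\rho_h=O(\sqrt{e_h})$. Equation \eqref{u} says that
\be
\bd_{i+1}=\bd_i-\bd_{i-1}+\sigma_is\,\m_i\times\m_{i+1}+O(\rho_h+s^2\sqrt{e_h}).
\label{rec}
\ee
Squaring this, projecting it on $\bd_i$, and projecting Eq.~\eqref{u} on $\m_i+\m_{i+1}$, we get
\begin{align}
2x_i&=e_i+e_{i-1}-e_{i+1}+2\sigma_is\chi_i+O(\zeta),\label{r1}\\
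x_i+x_{i+1}&=e_i+O(\zeta),\label{r2}\\
x_i-x_{i+1}&=e_{i+1}-e_{i-1}+O(\rho_h).\label{r3}
\end{align}
Together these give $e_{i+1}-e_{i-1}=O(\rho_h+se_h)$. The alternating sum of Eq.~\eqref{r2} gives
$\sum_i\sigma_ie_i=O(\zeta)$. Hence, with an absolute constant $C$,
\be
|e_i-e_j|\leq C(\rho_h+se_h)\qquad\text{for all bonds $i,j$ of }h.
\label{equal}
\ee
Next, let $\bDel=\bv_1+\bv_2+\bv_3$ be the sum of the three bond differences at a site. Then
$|\bDel|^2=\sum(e_i-2x_i)$, where the sum runs over the three hexagons at that site and $i$ is
its label in each. By Eq.~\eqref{r1},
\be
|\bDel|^2=\sum\left[e_{i+1}-e_{i-1}-2\sigma_is\chi_i+O(\zeta)\right].
\label{star}
\ee

Fix $n$, and suppose that Eq.~\eqref{claim} fails along a sequence of configurations with
$s\to0$. Write $\mu=\mu_h>0$. Then $\rho=O_n(s\mu)$ on every hexagon touching $\mathcal{P}$, and
by Eq.~\eqref{equal} all their bonds have $e_i=\mu(1+o(1))$. Equation \eqref{star} gives
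$|\bDel|^2=o(\mu)$ on $\mathcal{P}$. Since $\m\cdot\bDel=-\frac12\sum_j|\bv_j|^2$, this forces
$\mu\to0$, and so $\zeta=o(s\mu)$.

At each site of $\mathcal{P}$, the vectors $\bv_j/\sqrt\mu$ are now asymptotically unit vectors,
perpendicular to $\m$, with zero sum. The three small triangles with this apex therefore all have
$\chi_i=\pm\frac{\sqrt3}{2}\mu(1+o(1))$, with a common sign. The sign is the same throughout
$\mathcal{P}$, because Eq.~\eqref{rec} gives
$\chi_{i+1}-\chi_i=(\m_i\times\m_{i+1})\cdot(\bd_{i-1}+\bd_{i+1})=O_n(s\mu)$.

Now sum Eq.~\eqref{star} over $\mathcal{P}$, with sign $+$ on A and $-$ on B. Across a bond,
$\bDel_B-\bDel_A$ is a sum of two terms $\pm(\bd_{i-1}+\bd_{i+1}-\bd_i)$, one from each adjacent
hexagon, so it is $O_n(s\sqrt\mu)$. Pairing the two sites of each unit cell shows that the left
side sums to $o(s\mu)$.

On the right side, the $6n^2$ chiralities add with the same sign to a total of modulus
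$6\sqrt3\,n^2s\mu(1+o(1))$. The remaining terms cancel on each hexagon contained in
$\mathcal{P}$, since $\sum_i\sigma_i(e_{i+1}-e_{i-1})=0$. Only $O(n)$ hexagons are cut by the
edge of $\mathcal{P}$. By Eq.~\eqref{equal} and the Cauchy-Schwarz inequality, they contribute at
most $C'(n^{3/2}\sqrt{\mathcal{K}}+n)s\mu$, with $C'$ absolute. We arrive at
\[
6\sqrt3\,n^2\leq C'\left(n^{3/2}\sqrt{\mathcal{K}}+n\right),
\]
which is false if $n$ was chosen large enough for the given $\mathcal{K}$. This proves
Eq.~\eqref{claim}.

\begin{thebibliography}{99}
\bibitem{Haldane} F. D. M. Haldane, Phys. Rev. Lett. {\bf 61}, 2015 (1988).
\bibitem{Jotzu} G. Jotzu {\it et al.}, Nature {\bf 515}, 237 (2014).
\bibitem{HRP} C. Hickey, P. Rath, and A. Paramekanti, Phys. Rev. B {\bf 91}, 134414 (2015).
\bibitem{Zheng} W. Zheng, H. Shen, Z. Wang, and H. Zhai, Phys. Rev. B {\bf 91}, 161107 (2015).
\bibitem{Arun} V. S. Arun, R. Sohal, C. Hickey, and A. Paramekanti, Phys. Rev. B {\bf 93}, 115110 (2016).
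\bibitem{Eto} R. Eto and J. Knolle, arXiv:2606.05837.
\bibitem{HCPP} C. Hickey, L. Cincio, Z. Papi\'c, and A. Paramekanti, Phys. Rev. Lett. {\bf 116}, 137202 (2016).
\bibitem{LT} J. M. Luttinger and L. Tisza, Phys. Rev. {\bf 70}, 954 (1946).
\bibitem{LK} D. H. Lyons and T. A. Kaplan, J. Phys. Chem. Solids {\bf 25}, 645 (1964).
\bibitem{Kubo} K. Kubo and T. Momoi, Z. Phys. B {\bf 103}, 485 (1997).
\bibitem{Lozano} D. Lozano-G\'omez, Y. Iqbal, and M. Vojta, arXiv:2403.10601.
\bibitem{Kranitz} P. Kr\'anitz, Y. Iqbal, and K. Penc, arXiv:2608.30802.
\bibitem{Paul} N. Paul and G. Refael, arXiv:2605.06784.
\bibitem{Rastelli} E. Rastelli, A. Tassi, and L. Reatto, Physica B {\bf 97}, 1 (1979).
\bibitem{Mulder} A. Mulder, R. Ganesh, L. Capriotti, and A. Paramekanti, Phys. Rev. B {\bf 81}, 214419 (2010).
\bibitem{Lieb} E. H. Lieb, Commun. Math. Phys. {\bf 31}, 327 (1973).
\bibitem{Hart} R. A. Hart {\it et al.}, Nature {\bf 519}, 211 (2015).
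\bibitem{Kamiya} Y. Kamiya and C. D. Batista, Phys. Rev. X {\bf 4}, 011023 (2014).
\bibitem{Wang} Z. Wang, Y. Kamiya, A. H. Nevidomskyy, and C. D. Batista, Phys. Rev. Lett. {\bf 115}, 107201 (2015).
\bibitem{Bocquet} H. Bocquet, C. J. Ganahl, M. Scheurer, P. M. Derlet, and A. M. L\"auchli, arXiv:2605.21010.
\bibitem{Rajesh} A. Rajesh, A. E. Fahmy, A. Merkel, and B. Skinner, arXiv:2612.15645.
\end{thebibliography}

\end{document}
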